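\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pp}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Short proofs of decay and resonance for linear wave equations with scale invariant oscillating damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an abstract wave equation whose damping coefficient is only measurable and lies between $m/t$ and $M/t$. Ghisi and Gobbino proved that the energy decays at least as $t^{-\min\{m,2\}}$, however the coefficient oscillates. We give a short proof of this theorem, with smaller constants. It consists of differentiating two explicit modified energies, one for small times and one for large times.

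We also give short proofs of their two companion results, according to which fast oscillations leave the decay rate unchanged, while resonant oscillations can make it worse.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35B40, 35B34.
\end{abstract}

\section{Introduction}

Let $A$ be a non-negative self-adjoint operator on a real Hilbert space $H$, and let $t_0>0$. This note is about the problem
\begin{gather}
u''(t)+b(t)u'(t)+Au(t)=0\qquad t\geq t_0,\label{eqn:main}\\
u(t_0)=u_0\in D(A^{1/2}),\qquad u'(t_0)=u_1\in H,\label{eqn:data}
\end{gather}
and about the decay of the energy
\[
E_u(t):=|u'(t)|^2+|A^{1/2}u(t)|^2
\]
when the coefficient $b(t)\geq 0$ has size $1/t$ and is allowed to oscillate.

\pp{Some heuristics}

Each Fourier component of $u$ solves an equation of the form
\begin{equation}
v''(t)+b(t)v'(t)+\lambda^2v(t)=0,\label{eqn:ode}
\end{equation}
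with $\lambda\geq0$. Take $b(t)=m/t$. While $\lambda t$ is small, $v$ is close to a solution of the equation with $\lambda=0$. Once $\lambda t$ is large, $v$ oscillates and its energy decays as $t^{-m}$. A component that starts at rest keeps an energy of order $\lambda^2v(t_0)^2$ up to times of order $1/\lambda$, so no rate better than $t^{-2}$ can hold uniformly in $\lambda$. This explains the exponent $\min\{m,2\}$.

\pp{Previous literature}

Decay estimates by weighted energies go back to Matsumura~\cite{Ma} and Uesaka~\cite{Ue} (see also~\cite{MN}). Wirth~\cite{W04,W06,W07} described the model $b(t)=m/t$, and large classes of regular coefficients, by dividing the time-frequency plane into zones.

The three theorems that we prove here are due to Ghisi and Gobbino~\cite{GG1}. The first one covers every measurable coefficient between $m/t$ and $M/t$. The second one concerns fast oscillations, and the third one shows that resonance can slow down the decay. For large times, the proofs in~\cite{GG1} use polar coordinates and three lemmas on oscillating integrals. For small times, they split the solution into two parts and follow one of them up to the first zero of its derivative.

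The resonant coefficient of~\cite{GG1} is defined implicitly, by a nonlinear differential equation. In~\cite{GG2} the same authors reached the explicit coefficient $(a+r\cos(2t))/t$, through a finer asymptotic study of the polar angle. Hirosawa and Nakajima~\cite{HN} extended the method of~\cite{GG1} to more general fast oscillations.

\pp{Our contribution}

What we offer is a simpler proof of these results, under the same assumptions and with no loss in the constants.

The proof of the general decay estimate (Theorem~\ref{thm:decay}) consists of Propositions~\ref{prop:par} and~\ref{prop:hyp}, each of which is the computation of one derivative, and of a few lines that join them. It needs no polar coordinates, no lemmas on oscillating integrals, no regularization of $b$, no discussion of the zeros of $v'$, and no distinction between $m<2$ and $m\geq2$.

Fast oscillations (Theorem~\ref{thm:alpha}) require one more derivative. Resonance (Theorem~\ref{thm:res}) is obtained by a linear change of variables, directly for the explicit coefficient of~\cite{GG2}.

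\pp{Overview of the technique}

Let $E:=v'^2+\lambda^2v^2$. When $2\lambda t\leq1$, we subtract from $v'$ the velocity that it would have if $\lambda$ were zero, and we differentiate
\[
\left(v'(t)-v'(t_0)\exp\left(-\int_{t_0}^tb(\tau)\,d\tau\right)\right)^2+\lambda^2v(t)^2 .
\]
When $2\lambda t\geq1$, we use that the function
\[
\log\left(t^mE(t)\right)+\frac{m}{t}\left(\frac{v(t)v'(t)}{E(t)}+\frac{M+1}{2\lambda}\right)
\]
is nonincreasing whenever $m/t\leq b(t)\leq M/t$.

The ingredients have classical origins. The division at $\lambda t\sim1$ is that of~\cite{W04,W06,GG1}, and the first computation is a form of Duhamel's principle. The correction $vv'$ is the usual one in the multiplier method~\cite{Ma,Ue,MN}. Dividing it by $E$ packs into one formula the integration by parts that~\cite{GG1} performs on the polar angle. In the resonant case we use the averaging transformation of Harris and Lutz~\cite{HL} (see also~\cite{BK}), followed by an elementary case of Levinson's argument~\cite{Le}. The passage from (\ref{eqn:ode}) to (\ref{eqn:main}) is the standard one, as in~\cite{GG1}. No result of these papers is used in the proofs.

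\pp{Structure of the paper}

Section~\ref{sec:statements} contains the statements. Section~\ref{sec:ODEs} contains the estimates for (\ref{eqn:ode}), and section~\ref{sec:PDEs} transfers them to (\ref{eqn:main}).

\section{Statements}\label{sec:statements}

\pp{Functional setting}

By the spectral theorem we identify $H$ with a space $L^2(\mathcal M,d\xi)$, and $A$ with the multiplication by $\lambda(\xi)^2$, where $\lambda(\xi)\geq0$ is measurable. For locally integrable $b$, the solution to (\ref{eqn:main})--(\ref{eqn:data}) is the function $u(t,\xi)$ that, for each $\xi$, solves (\ref{eqn:ode}) with $\lambda=\lambda(\xi)$ and data $u_0(\xi)$, $u_1(\xi)$. Solutions to (\ref{eqn:ode}) have a locally absolutely continuous derivative, and all differential relations below hold almost everywhere.

\pp{Main results}

We begin with the estimate that holds for arbitrary oscillations.

\begin{thm}[General oscillations]\label{thm:decay}
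Let $M\geq m>0$, let $\mu:=\min\{m,2\}$, and let $b:[t_0,+\infty)\to\re$ be a measurable function such that
\begin{equation}
\frac mt\leq b(t)\leq\frac Mt\qquad\forall t\geq t_0.\label{hp:mM}
\end{equation}
Then, for every $t\geq t_0$, the solution to (\ref{eqn:main})--(\ref{eqn:data}) satisfies
\[
E_u(t)\leq e^{\mu(M+2)}\left(3|u_1|^2+|A^{1/2}u_0|^2+\frac{|u_0|^2}{t_0^2}\right)\left(\frac{t_0}t\right)^\mu .
\]
\end{thm}

In the second result the decay rate is determined by the average of $tb(t)$, instead of its minimum.

\begin{thm}[Fast oscillations]\label{thm:alpha}
Let $a>0$, $0\leq r\leq a$, $\alpha>1$, and let
\begin{equation}
b(t):=\frac{a+r\sin(t^\alpha)}t.\label{defn:b-alpha}
\end{equation}
Let us set $\mu:=\min\{a,2\}$ and
\[
\beta:=\frac{2r}{\alpha t_0^\alpha},\qquad
\Gamma_1:=\exp\left(a(a+r+2)+r(a+r+9)+\beta+\frac r{\alpha-1}\right).
\]
Then, for every $t\geq t_0$, the solution to (\ref{eqn:main})--(\ref{eqn:data}) satisfies
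\[
E_u(t)\leq\Gamma_1\left(3e^{2\beta}|u_1|^2+|A^{1/2}u_0|^2+\frac{|u_0|^2}{t_0^2}\right)\left(\frac{t_0}t\right)^\mu .
\]
\end{thm}

The third result is a bound from below for
\[
\mathcal E(t):=\sup\left\{E_u(t):|u_1|^2+|A^{1/2}u_0|^2+|u_0|^2\leq1\right\}.
\]

\begin{thm}[Resonant oscillations]\label{thm:res}
Let $a\geq r>0$, and let us assume that $A\neq0$. Let $\lambda$ be any positive point of the spectrum of $A^{1/2}$, and let
\begin{equation}
b(t):=\frac{a+r\cos(2\lambda t)}t.\label{defn:b-res}
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(1)] The function $b$ is of class $C^\infty$, and $(a-r)/t\leq b(t)\leq(a+r)/t$ for every $t\geq t_0$.
\item[(2)] The function $(t_0/t)^a\exp\left(\int_{t_0}^tb(\tau)\,d\tau\right)$ has a finite limit as $t\to+\infty$.
\item[(3)] There exists $\Gamma_2>0$, depending only on $t_0$, $a$, $r$, $\lambda$, such that
\[
\mathcal E(t)\geq\frac{\Gamma_2}{t^{a-r/2}}\qquad\forall t\geq t_0.
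\]
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with the original statements]
The version of Theorem~\ref{thm:decay} in~\cite{GG1} has the factor $e^{m(M+8)}$, and coefficients $4,1,2$ in front of the three norms, where we have $3,1,1$. The version of Theorem~\ref{thm:alpha} has coefficients $4e^{2B},1,2$ with $B=3r/(\alpha t_0^\alpha)\geq\beta$, and the factor
\[
\exp\left(a(a+r+8)+\frac{5r(a+r+4)}2+B+\frac{r\log3}{\alpha-1}\right)\geq\Gamma_1 .
\]
The version of Theorem~\ref{thm:res} asserts that some coefficient with properties (1)--(3) exists. Thus each theorem above implies the corresponding one in~\cite{GG1}.
\end{rmk}

\pp{The key tool}

For a solution $v$ to (\ref{eqn:ode}) we always write
\[
v_0:=v(t_0),\qquad v_1:=v'(t_0),\qquad E(t):=v'(t)^2+\lambda^2v(t)^2 .
\]
The three theorems reduce to the following scalar statements.

\begin{prop}\label{prop:main}
Let $t_0>0$.
\begin{enumerate}
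\item[(1)] Let $b$ and $\mu$ be as in Theorem~\ref{thm:decay}. Then for every $\lambda\geq0$ all solutions to (\ref{eqn:ode}) satisfy
\[
E(t)\leq e^{\mu(M+2)}\left(3v_1^2+\lambda^2v_0^2+\frac{v_0^2}{t_0^2}\right)\left(\frac{t_0}t\right)^\mu\qquad\forall t\geq t_0.
\]
\item[(2)] Let $b$, $\mu$, $\beta$, $\Gamma_1$ be as in Theorem~\ref{thm:alpha}. Then for every $\lambda\geq0$ all solutions to (\ref{eqn:ode}) satisfy
\[
E(t)\leq\Gamma_1\left(3e^{2\beta}v_1^2+\lambda^2v_0^2+\frac{v_0^2}{t_0^2}\right)\left(\frac{t_0}t\right)^\mu\qquad\forall t\geq t_0.
\]
\item[(3)] Let $a\geq r>0$ and $\lambda>0$, and let $b$ be given by (\ref{defn:b-res}). Then (\ref{eqn:ode}) has a solution such that $E(t)\geq t^{-(a-r/2)}$ for every $t\geq t_0$.
\end{enumerate}
\end{prop}

\section{Estimates for a family of ODEs}\label{sec:ODEs}

\subsection{Estimates in the ``parabolic'' regime}

\begin{prop}[Small times]\label{prop:par}
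Let $\lambda\geq0$, $\mu\in(0,2]$ and $K\geq1$. Let $b\geq0$ be a locally integrable function such that
\begin{equation}
y(t):=\exp\left(-\int_{t_0}^tb(\tau)\,d\tau\right)\leq K\left(\frac{t_0}t\right)^\mu\qquad\forall t\geq t_0.\label{hp:y}
\end{equation}
Then, for every $t\geq t_0$ with $2\lambda t\leq1$, all solutions to (\ref{eqn:ode}) satisfy
\[
E(t)\leq\left(3K^2v_1^2+\frac{v_0^2}{t_0^2}\right)\left(\frac{t_0}t\right)^\mu .
\]
\end{prop}

\begin{proof}
The function $z:=v'-v_1y$ vanishes at $t_0$ and solves $z'=-bz-\lambda^2v$. Hence $G:=z^2+\lambda^2v^2$ satisfies
\[
G'=-2bz^2+2\lambda^2v\,v_1y\leq2\lambda|v_1|\,y\sqrt G .
\]
We integrate this inequality (dividing by $2\sqrt{G+\ep}$ and letting $\ep\to0^+$). Since $\sqrt E\leq\sqrt G+|v_1|y$, we obtain
\begin{equation}
\sqrt{E(t)}\leq\lambda|v_0|+\lambda|v_1|\int_{t_0}^ty(\tau)\,d\tau+|v_1|y(t).\label{est:duhamel}
\end{equation}
By (\ref{hp:y}) and H\"older's inequality,
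\[
\int_{t_0}^ty(\tau)\,d\tau\leq K\left(\int_{t_0}^t\frac{t_0^2}{\tau^2}\,d\tau\right)^{\mu/2}t^{1-\mu/2}\leq Kt\left(\frac{t_0}t\right)^{\mu/2}.
\]
Now $\lambda\leq1/(2t)$, and both $t_0/t$ and $(t_0/t)^\mu$ are at most $(t_0/t)^{\mu/2}$. Therefore (\ref{est:duhamel}) gives
\[
\sqrt{E(t)}\leq\left(\frac{|v_0|}{2t_0}+\frac32K|v_1|\right)\left(\frac{t_0}t\right)^{\mu/2},
\]
and we conclude by the inequality $(x_1+3x_2)^2\leq4(x_1^2+3x_2^2)$.
\end{proof}

\subsection{Estimates in the ``hyperbolic'' regime}

Let $\lambda>0$, and let $v$ be a nonzero solution to (\ref{eqn:ode}), so that $E$ never vanishes. We set
\[
c:=\frac{v'^2-\lambda^2v^2}E,\qquad p:=\frac{2\lambda vv'}E,
\]
and we note that $c^2+p^2=1$. The equation gives $E'=-2bv'^2=-b(1+c)E$ and $(vv')'=cE-bvv'$. Consequently
\begin{equation}
(\log E)'=-b(1+c),\qquad p'=(2\lambda+bp)c.\label{eqn:Ep}
\end{equation}

\begin{prop}[Large times]\label{prop:hyp}
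Let $m$, $M$, $\lambda$ be positive, and let $b$ be a measurable function with $0\leq b(t)\leq M/t$ for every $t\geq t_0$. Then, for all $t\geq s\geq t_0$, every nonzero solution to (\ref{eqn:ode}) satisfies
\begin{equation}
E(t)\leq E(s)\left(\frac st\right)^m\exp\left(\frac{m(M+2)}{2\lambda s}-\int_s^t\left(b(\tau)-\frac m\tau\right)(1+c(\tau))\,d\tau\right).\label{th:hyp}
\end{equation}
\end{prop}

\begin{proof}
Let us set
\[
L(t):=\log\left(t^mE(t)\right)+\frac m{2\lambda t}\left(p(t)+M+1\right).
\]
From (\ref{eqn:Ep}) we find
\[
L'=-\left(b-\frac mt\right)(1+c)-\frac m{2\lambda t^2}\left(M+1+p-tb\,pc\right)\leq-\left(b-\frac mt\right)(1+c),
\]
because $|p|\leq1$ and $|tb\,pc|\leq M$. Integrating over $[s,t]$, and using $0\leq p+M+1\leq M+2$ at the endpoints, we obtain (\ref{th:hyp}).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Statements (1) and (2) are trivial for the zero solution, which we exclude. In both cases the two regimes are joined as follows.

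\begin{lemma}\label{lemma:join}
In the setting of Proposition~\ref{prop:par}, let us assume that for some $\Gamma\geq1$
\begin{equation}
E(t)\leq\Gamma E(s)\left(\frac st\right)^\mu\qquad\text{whenever }t\geq s\geq t_0\text{ and }2\lambda s\geq1.\label{hp:join}
\end{equation}
Then $E(t)\leq\Gamma\Lambda(t_0/t)^\mu$ for every $t\geq t_0$, where $\Lambda:=3K^2v_1^2+\lambda^2v_0^2+v_0^2/t_0^2$.
\end{lemma}

\begin{proof}
If $2\lambda t\leq1$, this follows from Proposition~\ref{prop:par}. Otherwise we apply (\ref{hp:join}) with $s:=\max\{t_0,1/(2\lambda)\}$. The inequality $E(s)\leq\Lambda(t_0/s)^\mu$ is obvious if $s=t_0$, and follows from Proposition~\ref{prop:par} if $s=1/(2\lambda)$.
\end{proof}

\subsubsection*{Statement (1)}

Since $b(t)\geq\mu/t$, assumption (\ref{hp:y}) holds with $K=1$. For the same reason, when we write (\ref{th:hyp}) with $\mu$ in place of $m$, the integrand is non-negative. This gives (\ref{hp:join}) with $\Gamma=e^{\mu(M+2)}$, and Lemma~\ref{lemma:join} applies.\qed

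\subsubsection*{Statement (2)}

Let $M:=a+r$, $S(t):=\sin(t^\alpha)$ and $C(t):=\cos(t^\alpha)$. We need two inequalities, valid for $t\geq s\geq t_0$. The first one is
\begin{equation}
\left|\int_s^t\frac{S(\tau)}\tau\,d\tau\right|=\frac1\alpha\left|\int_{s^\alpha}^{t^\alpha}\frac{\sin x}x\,dx\right|\leq\frac2{\alpha s^\alpha},\label{est:S}
\end{equation}
and follows from an integration by parts. The second one, for $\lambda>0$, is
\begin{equation}
\left|\int_s^t\frac{S(\tau)c(\tau)}\tau\,d\tau\right|\leq\frac{M+9}{2\lambda s}+\frac1{\alpha-1}.\label{est:Sc}
\end{equation}
By (\ref{est:S}), assumption (\ref{hp:y}) holds with $K=e^\beta$. By (\ref{th:hyp}) with $m=a\geq\mu$, together with (\ref{est:S}) and (\ref{est:Sc}), assumption (\ref{hp:join}) holds with $\Gamma=\Gamma_1$. In view of Lemma~\ref{lemma:join}, only (\ref{est:Sc}) remains to be proved.

\pp{An approximate primitive}

Let us set
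\[
\nu:=2\lambda,\qquad\omega(t):=\alpha t^{\alpha-1},\qquad\kappa:=\max\{\nu,\omega\},\qquad N:=\nu Sp+\omega Cc .
\]
Besides (\ref{eqn:Ep}), we have $(cE)'=-b(1+c)E-\nu pE$, and hence $c'=-(\nu+bp)p$. It follows that
\[
N'=(\nu^2-\omega^2)Sc+\omega'Cc+bp(\nu Sc-\omega Cp).
\]
By the Cauchy--Schwarz inequality, both $|N|$ and $|\nu Sc-\omega Cp|$ are at most $\kappa$. Therefore the function $F:=N/(t\kappa^2)$ satisfies $|F|\leq1/(\nu t)$ and
\begin{equation}
F'=\frac{\nu^2-\omega^2}{\kappa^2}\cdot\frac{Sc}t+R,\qquad\text{where}\quad|R|\leq\frac{M+1}{\nu t^2}+\frac{\omega'+2\kappa'}{t\kappa^2}.\label{eqn:F}
\end{equation}
The functions $\omega$ and $\kappa$ are nondecreasing, so that
\[
\int_s^{+\infty}|R(\tau)|\,d\tau\leq\frac{M+1}{\nu s}+\frac1s\left(\int_0^{+\infty}\frac{dx}{\max\{\nu,x\}^2}+\int_\nu^{+\infty}\frac{2\,dx}{x^2}\right)=\frac{M+5}{\nu s}.
\]

\pp{Conclusion}

Let $t_*>0$ be defined by $\omega(t_*)=\nu$, and let
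\[
\sigma(t):=\operatorname{sign}(t_*-t),\qquad\rho(t):=\min\left\{\frac t{t_*},\frac{t_*}t\right\}^{2(\alpha-1)} .
\]
Since $\sigma\cdot(\nu^2-\omega^2)/\kappa^2=1-\rho$, we can rewrite (\ref{eqn:F}) as
\[
\frac{Sc}t=\sigma F'-\sigma R+\rho\,\frac{Sc}t .
\]
We integrate over $[s,t]$. As $\sigma$ changes sign only once, the first term contributes at most $4/(\nu s)$ in absolute value. The second contributes at most $(M+5)/(\nu s)$, and the third at most $\int_0^{+\infty}\rho(\tau)\tau^{-1}\,d\tau=1/(\alpha-1)$. This proves (\ref{est:Sc}).\qed

\subsubsection*{Statement (3)}

\pp{Change of variables}

The vector
\[
X:=\left(v'\cos(\lambda t)+\lambda v\sin(\lambda t),\ -v'\sin(\lambda t)+\lambda v\cos(\lambda t)\right)
\]
satisfies $|X|^2=E$, and (\ref{eqn:ode}) is equivalent to $X'=-P(t)X/t$, where
\[
P(t):=\frac{a+r\cos(2\lambda t)}2\begin{pmatrix}1+\cos(2\lambda t)&-\sin(2\lambda t)\\-\sin(2\lambda t)&1-\cos(2\lambda t)\end{pmatrix}.
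\]
This matrix is periodic, and its mean value is $dI+D$, with $d:=a/2-r/4$ and $D:=\operatorname{diag}(r/2,0)$. Thus $P=dI+D+Q'$ for a smooth periodic matrix $Q(t)$. Setting
\[
V:=t^dX,\qquad W:=\left(I+\frac Qt\right)V,
\]
we find that $V'=-(D+Q')V/t$, and then that
\[
W'+\frac DtW=\frac1{t^2}\left(DQ-Q(I+D+Q')\right)V .
\]
Let $T_0\geq t_0$ be such that $\|Q(t)\|\leq t/2$ for every $t\geq T_0$. For these times $I+Q/t$ is invertible and $|V|/2\leq|W|\leq3|V|/2$. Hence there is a constant $k$, independent of the solution, such that
\begin{equation}
\left|W'+\frac DtW\right|\leq\frac k{t^2}|W|\qquad\forall t\geq T_0.\label{est:W}
\end{equation}

\pp{Choice of a slow solution}

Let $T:=\max\{T_0,4k\}$, and let $v$ be the solution on $[t_0,+\infty)$ for which $W(T)=(0,1)$. Since $D\geq0$, from (\ref{est:W}) we have $(|W|^2)'\leq2kt^{-2}|W|^2$, and so $|W(t)|\leq e^{k/T}<2$ for every $t\geq T$.

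The second row of $D$ is zero, and therefore the second component of $W$ satisfies $|W_2'|\leq2k/t^2$ for $t\geq T$. It follows that $W_2(t)\geq1-2k/T\geq1/2$, whence
\[
t^{a-r/2}E(t)=|V(t)|^2\geq\frac19\qquad\forall t\geq T.
\]
On $[t_0,T]$ the left-hand side is continuous and positive. A suitable multiple of $v$ is thus the required solution.\qed

\section{From ODEs to PDEs (proof of main results)}\label{sec:PDEs}

\subsubsection*{Proof of Theorems~\ref{thm:decay} and~\ref{thm:alpha}}

We apply statement (1), respectively (2), of Proposition~\ref{prop:main} to $v(t)=u(t,\xi)$ with $\lambda=\lambda(\xi)$, and we integrate over $\mathcal M$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:res}}

The spectrum of $A^{1/2}$ contains a positive point because $A\neq0$. Property (1) is clear, and property (2) follows from the convergence of $\int_{t_0}^{+\infty}\tau^{-1}\cos(2\lambda\tau)\,d\tau$.

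Let $(v_0,v_1)$ be the initial data of the solution given by statement (3) of Proposition~\ref{prop:main}. For $\ell\geq0$, let $E_\ell(t)$ be the energy of the solution to $w''+bw'+\ell^2w=0$ with these data, where $b$ is still given by (\ref{defn:b-res}). Since $\lambda$ is in the spectrum of $A^{1/2}$, for each $\ep\in(0,\lambda)$ there is a unit vector $f\in H$ that vanishes where $|\lambda(\xi)-\lambda|>\ep$. The solution to (\ref{eqn:main}) with data $(v_0f,v_1f)$ has energy $\int_{\mathcal M}E_{\lambda(\xi)}(t)f(\xi)^2\,d\xi$, and hence
\[
\mathcal E(t)\geq\frac{\min\{E_\ell(t):|\ell-\lambda|\leq\ep\}}{v_1^2+(1+(\lambda+\ep)^2)v_0^2}.
\]
For fixed $t$, the function $\ell\mapsto E_\ell(t)$ is continuous. Letting $\ep\to0^+$ we obtain property (3), with $\Gamma_2:=\left(v_1^2+(1+\lambda^2)v_0^2\right)^{-1}$.\qed

\end{document}
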